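# Exact low-temperature laws for second sound in the trapped BEC-BCS crossover

Claude

*Autonomous unpublished manuscript*

## Abstract

Second sound has been measured across the BEC-BCS crossover in a cigar-shaped Fermi gas. In the strongly interacting regime it has been compared with an interpolation of uniform-gas results. Here we derive the low-temperature speed $u_2$ in the trapped geometry without interpolation. The normal fluid retreats to the radial edge of the cloud, so that $mu_2^2/k_BT$ loses its dependence on density and becomes a function of $\lambda/a$ alone, where $\lambda$ is the thermal wavelength and $a$ the scattering length. We evaluate the limit $T\to0$ in closed form for every finite $a$, however strongly the centre of the cloud interacts. For all $a>0$,
$$mu_2^2/k_BT\to\frac{21\,\zeta(7/2)}{20\,\zeta(5/2)}=0.882.$$
For all $a<0$, $u_2$ vanishes as $T\ln(1/T)$, and we give the prefactor and the first correction. The ratio $mu_2^2/k_BT$ therefore develops a step at unitarity. We also obtain $u_2$ at higher temperatures in the BEC and BCS limits. Finally, we relate the normal fraction to the two pulse amplitudes without using an equation of state.

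## Introduction

A superfluid supports two sound modes because its normal and superfluid components can move separately [1]. The slower mode, second sound, gives access to the superfluid density. In the unitary Fermi gas it has been observed in elongated traps [2] and in box traps [3].

Hoffmann et al. [4] followed it through the crossover, for $-0.26\le(k_Fa)^{-1}\le1.91$, and found that its speed changes little. They compared their data with classical-field simulations on the BEC side and with Heiselberg's interpolation for the uniform gas [5]. Controlled calculations for the uniform gas exist in the dilute Bose limit [6] and, most recently, in the BCS limit [7].

The hydrodynamics of an elongated trap was formulated by Bertaina, Pitaevskii and Stringari [8] and evaluated at unitarity. The work closest to ours is that of Hou, Pitaevskii and Stringari [9]. They showed that the radially integrated entropy and normal density of the unitary gas both scale as $T^{5/2}$, which gives $u_2\propto\sqrt T$. The coefficient is an integral over the strongly interacting equation of state and superfluid density. Away from unitarity, trapped two-fluid modes have been studied numerically in approximate theories [10]. The importance of the cloud edge for low-temperature thermodynamics is known for bosons [11] and fermions [12].

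Here we extend the argument of Ref. [9] to all couplings. For finite $a$ the edge is weakly interacting even when the centre is not, and this makes the problem solvable. To our knowledge the laws (7)–(9), and their finite-temperature counterparts, are new. They are asymptotically exact consequences of the standard results listed in Methods.

## Results

### Model details

We consider a balanced two-component gas of atoms of mass $m$ in the radial potential $m\omega_r^2r^2/2$. We set $\hbar=k_B=1$ and $\lambda=\sqrt{2\pi/mT}$. The chemical potential $\mu$ on the axis is measured from the vacuum threshold, which for $a>0$ is minus half the dimer binding energy.

In the local density approximation, the radial integral of a bulk quantity $X$ equals $2\pi\bar X/m\omega_r^2$, where
$$\bar X(\mu,T)=\int_{-\infty}^{\mu}X(\mu',T)\,d\mu'. \tag{1}$$
Let $n$, $n_n$ and $s$ denote the total, normal and entropy densities. Unbarred symbols refer to the axis, and $\sigma=(\partial\bar s/\partial T)_\mu$. The two values of $w=mu^2$ solve the dispersion relation of Ref. [8], which we write as (Supplementary Note 1)
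$$\Big(1-\frac w{w_a}\Big)\Big(1-\frac w{w_b}\Big)=f\Big(1-\frac w{w_c}\Big)^2, \tag{2}$$
with
$$w_a=\frac{\bar n}{n},\qquad w_b=\frac{\bar s^2}{\bar n_n\sigma},\qquad w_c=\frac{\bar s}{s},\qquad f=\frac{\bar n_n}{\bar n}.$$
Whenever $w_b<w_a$ and $w_b\le2w_c$, the smaller root obeys
$$w_b\Big[1-\frac{f}{1-w_b/w_a}\Big]\le mu_2^2\le w_b. \tag{3}$$

### Interaction strength dependence of second sound

At low temperature the integrals $\bar s$ and $\bar n_n$ converge when their upper limit is sent to infinity. We define
$$S(T)=\int_{-\infty}^{\infty}s\,d\mu,\qquad N(T)=\int_{-\infty}^{\infty}n_n\,d\mu,\qquad F(\lambda/a)=\frac{S^2}{TN\,dS/dT}. \tag{4}$$
These quantities do not depend on the central density.

Suppose that phonons are the only thermal excitations on the axis, and let $c(\mu)$ be the bulk sound speed at $T=0$. Then (Supplementary Note 2)
$$w_b=TF(\lambda/a)\,\frac{(1-\delta_3)^2}{(1-\delta_5)(1-3\delta_3/\alpha)}, \tag{5}$$
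where $\alpha=d\ln S/d\ln T$ and
$$\delta_3=\frac{2\pi^2T^3}{45\,S}\int_\mu^\infty\frac{d\mu'}{c^3},\qquad \delta_5=\frac{2\pi^2T^4}{45\,mN}\int_\mu^\infty\frac{d\mu'}{c^5}. \tag{6}$$
As $T\to0$, at fixed $k_Fa$ or at fixed $\lambda/a$, the quantities $\delta_3$, $\delta_5$ and $f$ all vanish. Equations (3) and (5) then give
$$mu_2^2=TF(\lambda/a)\,[1+o(1)]. \tag{7}$$

This differs qualitatively from the uniform gas, where $u_2\to c/\sqrt3$ at every coupling [1,5]. In the trap $u_2$ tends to zero, and data taken at different densities collapse onto one curve.

**BEC side.** For any fixed $k_Fa>0$ the edge is a dilute gas of dimers with mass $M=2m$, scattering length $a_d\simeq0.6a$ [13] and thermal wavelength $\lambda_d=\lambda/\sqrt2$. We find (Supplementary Note 3)
$$\boxed{\frac{mu_2^2}{T}=\frac{21\,\zeta(7/2)}{20\,\zeta(5/2)}\left[1-\frac{128\pi^3}{1575\,\zeta(7/2)}\,\frac{a_d}{\lambda_d}\ln\frac{\lambda_d}{a_d}+O(T^{1/2})\right]} \tag{8}$$
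The two coefficients are $0.882$ and $2.24$. The leading term contains neither the density nor the scattering length.

**BCS side.** For any fixed $k_Fa<0$ the edge is a weakly attractive Fermi liquid, whose outer part stays normal. We find (Supplementary Note 4)
$$\boxed{u_2=2\sqrt{\tfrac53}\;|a|\,T\,\big[\eta+b+o(1)\big]} \tag{9}$$
Here $\eta$ solves
$$\eta^2e^\eta=\frac{e^\gamma}{16}\Big(\frac2e\Big)^{7/3}\frac{\lambda^2}{a^2}, \tag{10}$$
so that $\eta\simeq\ln(\lambda^2/a^2)$, and $\gamma$ is Euler's constant. The constant is
$$b=\tfrac32\gamma-2\ln2+18\zeta'(-1)+\tfrac{43}{24}=-1.706. \tag{11}$$

**The step at unitarity.** Taken together, these results give
$$\lim_{T\to0}\frac{mu_2^2}{T}=\begin{cases}0.882,&a>0,\\ F(0),&1/a=0,\\ 0,&a<0,\end{cases} \tag{12}$$
where $F(0)$ is fixed by the integrals of Ref. [9].

The step is rounded over $|\lambda/a|\sim1$, that is, over $|k_Fa|^{-1}\sim\sqrt{T/E_F}$. It does not conflict with the smoothness of the crossover at finite density. Second sound probes the edge, and at zero density unitarity is a quantum critical point that separates a Bose gas from a Fermi gas [14].

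### Higher temperatures in the BEC and BCS limits

In the BEC limit $a_d/\lambda_d\to0$ we can keep the ratio $\xi=\mu_d/T>0$ arbitrary, where $\mu_d=2\mu$. The result is
$$\frac{Mu_2^2}{T}=\min\Big\{\frac\xi2,\;B(\xi)\Big\},\qquad B=\frac{(\frac72q-\xi q')^2}{\nu\,(\frac{35}4q-5\xi q'+\xi^2q'')}. \tag{13}$$
The functions $q(\xi)$ and $\nu(\xi)$ are the single integrals (21) and (22).

The branch $\xi/2$ is the known condensate mode [15]. The branch $B$ runs from $B(0)=1.176$ to $B(\infty)=\tfrac32B(0)$, which reproduces Eq. (8). The two branches cross, as they do in the uniform Bose gas [6].

In the BCS limit $k_F|a|\to0$ we can keep $T/T_C<1$ arbitrary, with $k_F$, $E_F$, $v_F$ and $T_C$ taken on the axis. The result is
$$u_2=5\sqrt{\frac{\pi k_F|a|\,\Phi}{6}}\;\frac{T}{E_F}\,v_F,\qquad \Phi=\int_{T/T_C}^1\big[1-Y(t)\big]\frac{dt}t, \tag{14}$$
where $Y(t)$ is the Yosida function at reduced temperature $t$. The uniform-gas expression used in Ref. [4] is $u_2=(\sqrt3/2)(T/E_F)v_F$. The trapped speed is smaller by a factor of order $\sqrt{k_F|a|}$, because only a thin core is superfluid.

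### Signal strength of the sound modes

A sudden change of a local potential launches two density pulses with amplitudes $W_1$ and $W_2$ [4,16]. At any fixed coupling and $T\to0$ (Supplementary Notes 1 and 2),
$$\frac{\bar n_n}{\bar n}=\frac{W_2}{W_1}\,\frac{u_1^2}{u_2^2}\,[1+o(1)]. \tag{15}$$
The two speeds and the amplitude ratio thus give the normal fraction without an equation of state. The relation also shows that the density signal of second sound becomes weak in this regime.

## Conclusion

In an elongated trap, low-temperature second sound is governed by the edge of the cloud. This yields the scaling law (7) and the closed forms (8) and (9), which hold for arbitrary interaction strength at the centre.

Two limitations remain. First, we have not calculated $F$ at finite $\lambda/a$. Second, the asymptotic regime lies below the temperatures $T\approx0.7\,T_C$ of Ref. [4], so we do not fit those data. The approach to Eq. (7) is slow. In the dilute Bose regime, for example, $\delta_3=0.88\sqrt{T/\mu_d}$. Measurements should therefore be analysed with Eqs. (2) and (5), in which the finite-density corrections involve only the zero-temperature sound speed.

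## Methods

### Inputs and range of validity

We use four established results.

1. **One-dimensional two-fluid hydrodynamics** [8,9], in the local density approximation. It requires sound frequencies with $\omega\tau\ll1$ and $\omega\ll\omega_r^2\tau$, where $\tau$ is the collision time.
2. **Zero-range universality.** Bulk equilibrium quantities depend only on $\mu$, $T$, $a$ and $m$.
3. **Phonon thermodynamics** [1]. When phonons dominate, the thermal pressure, entropy and normal density are
$$P_{\rm th}=\frac{\pi^2T^4}{90c^3},\qquad s=\frac{2\pi^2T^3}{45c^3},\qquad mn_n=\frac{2\pi^2T^4}{45c^5}. \tag{16}$$
4. **The dilute limits.** For $a>0$ we use Bogoliubov theory of dimers with the Lee-Huang-Yang correction [13,17]. For $a<0$ we use Fermi-liquid and BCS theory [18] with the Gor'kov–Melik-Barkhudarov critical temperature [19].

As usual, asymptotic expansions of thermodynamic potentials are differentiated term by term.

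All low-temperature limits are taken after $\omega_r\to0$. At finite $\omega_r$ the edge must remain thick compared with $\lambda$, which requires $T\gg(\mu\omega_r^2)^{1/3}$. For $a<0$ the boundary of the superfluid must also be thick compared with the pair size.

## Supplementary Information

### Supplementary Note 1: Sound speeds and amplitudes

The linearized equations along the axis $x$ are [8,9]
$$\partial_t\bar n+\partial_x(\bar n_sv_s+\bar n_nv_n)=0,\qquad \partial_t\bar s+\bar s\,\partial_xv_n=0,$$
$$m\partial_tv_s=-\partial_x\mu,\qquad m\bar n_n\partial_tv_n=-\bar n_n\partial_x\mu-\bar s\,\partial_xT,$$
with $\bar n_s=\bar n-\bar n_n$.

Equation (1) gives $\partial_\mu\bar n=n$, and a Maxwell relation gives $\partial_T\bar n=\partial_\mu\bar s=s$. For a plane wave of speed $u$, eliminating the velocities leaves
$$w\,(n\,\delta\mu+s\,\delta T)=\bar n\,\delta\mu+\bar s\,\delta T,$$
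$$w\,(s\,\delta\mu+\sigma\,\delta T)=\bar s\,\delta\mu+(\bar s^2/\bar n_n)\,\delta T.$$
The determinant, divided by $n\sigma$, is
$$D(w)=(w-w_a)(w-w_b)-fw_aw_b(1-w/w_c)^2=(1-\kappa)(w-w_1)(w-w_2). \tag{17}$$
Here $w_i=mu_i^2$, and $\kappa=s^2/n\sigma<1$ by thermodynamic stability. Setting $D=0$ gives Eq. (2).

We have $D(0)=w_aw_b(1-f)>0$, while $D(w_a)\le0$ and $D(w_b)\le0$. Hence $0<w_2\le\min(w_a,w_b)$. If $w_b<w_a$ and $w_b\le2w_c$, Eq. (2) gives
$$1-\frac{w_2}{w_b}=f\,\frac{(1-w_2/w_c)^2}{1-w_2/w_a}\le\frac f{1-w_b/w_a},$$
which proves Eq. (3).

The amplitudes satisfy the sum rules $W_1+W_2=1/w_a$ and $w_1W_1+w_2W_2=1$ [8,16]. Therefore $W_2/W_1=(w_1-w_a)/(w_a-w_2)$. Eliminating $w_1-w_a$ with Eq. (17) at $w=w_a$, we obtain
$$\frac{W_2}{W_1}=\frac{fw_aw_b\,(1-w_a/w_c)^2}{(1-\kappa)(w_a-w_2)^2}. \tag{18}$$

### Supplementary Note 2: The scaling law

For $\mu\to-\infty$, both $s$ and $n_n$ decay exponentially. For $\mu\to+\infty$ the gas approaches the unitary ground state, where $c^2=2\mu/3m$. Equation (16) then gives $s\propto\mu^{-3/2}$ and $n_n\propto\mu^{-5/2}$. Both integrals in Eq. (4) therefore converge.

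By dimensional analysis, $S$ and $N$ each equal $T\lambda^{-3}$ times a function of $\lambda/a$. The same is true of $T\,dS/dT$. Hence $F$ depends on $\lambda/a$ only.

If the axis is in the phonon regime, Eq. (16) applies to all $\mu'>\mu$. Subtracting this range from $S$ and $N$ gives
$$\bar s=S(1-\delta_3),\qquad \bar n_n=N(1-\delta_5),\qquad \sigma=\frac{dS}{dT}\Big(1-\frac{3\delta_3}\alpha\Big).$$
The last relation holds because $S\delta_3\propto T^3$ at fixed $\mu$. This proves Eq. (5). Phonon dispersion changes $\delta_3$ and $\delta_5$ by relative amounts $O(T^2)$, and gapped excitations contribute exponentially little.

We now let $T\to0$ at fixed $\mu>0$. Then $w_a$ tends to a positive constant and $s\propto T^3$. There are two cases.

- For fixed $a>0$ (Note 3), or for fixed $\lambda/a$, both $S$ and $N$ scale as $T^{5/2}$. Then $w_b=O(T)$, $f=O(T^{5/2})$ and $\delta_5=O(T^{3/2})$. Both $\delta_3$ and $w_a/w_c$ are $O(T^{1/2})$.
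- For fixed $a<0$ (Note 4), $S\propto T\eta^{-3}$ and $N\propto\eta^{-5}$. Then $f=O(\eta^{-5})$, while $w_b$, $\delta_3$, $\delta_5$ and $w_a/w_c$ vanish as powers of $T$, up to logarithms.

In both cases Eq. (3) applies and yields Eq. (7). The relative errors are smaller than the corrections retained in Eqs. (8) and (9).

In both cases we also have $\kappa\to0$. Equation (18) thus reduces to $W_2/W_1\simeq fw_2/w_a$. This ratio tends to zero, so $w_1\to w_a$, which proves Eq. (15).

### Supplementary Note 3: BEC side

In this Note densities count dimers and bars denote integrals over $\mu_d$. Equation (2) then holds with $w=Mu^2$.

**Reduction to a dilute gas.** Choose $\Lambda$ with $T\ll\Lambda\ll1/Ma_d^2$.

For $\mu_d>\Lambda$, Eq. (16) applies with $c^2\gtrsim\mu_d/M$. This range includes the whole strongly interacting region. It contributes $O(T^3M^{3/2}\Lambda^{-1/2})$ to $S$, which is a fraction $O(\sqrt{T/\Lambda})$ of the result below. Its share of $N$ is smaller still.

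For $\mu_d<\Lambda$ the gas consists of weakly interacting dimers, and unbound atoms are exponentially rare. Perturbation theory fails only in the window $|\mu_d|\lesssim(a_d/\lambda_d)T$, which contains the transition. There $s$ and $n_n$ are $O(\lambda_d^{-3})$, so the window contributes a fraction $O(a_d/\lambda_d)$.

To leading order we may therefore use Bogoliubov theory for all $\mu_d$.

**Leading order.** We measure energies in units of $T$. In terms of the kinetic energy $\varepsilon$, the excitation energy is $E=\varepsilon-\xi$ for $\xi<0$ and $E=\sqrt{\varepsilon^2+2\varepsilon\xi}$ for $\xi>0$. Let $L(E)=-\ln(1-e^{-E})$ and $\varphi(E)=1/(e^E-1)$. The thermal pressure and Landau's normal density are
$$\frac{P_{\rm th}\lambda_d^3}{T}=\frac2{\sqrt\pi}\int_0^\infty\varepsilon^{1/2}L(E)\,d\varepsilon,\qquad n_n\lambda_d^3=\frac4{3\sqrt\pi}\int_0^\infty\varepsilon^{3/2}[-\varphi'(E)]\,d\varepsilon. \tag{19}$$
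We define $q$ and $\nu$ by
$$\bar P_{\rm th}=T^2\lambda_d^{-3}q(\xi),\qquad \bar n_n=T\lambda_d^{-3}\nu(\xi). \tag{20}$$

The range $\xi'<0$ is an ideal Bose gas. It contributes $\zeta(7/2)$ to $q$ and $\zeta(5/2)$ to $\nu$.

In the range $0<\xi'<\xi$ we change variables with $d\xi'=E\,dE/\varepsilon$. At fixed $E$, the variable $\varepsilon$ runs from $\varepsilon_\xi=\sqrt{E^2+\xi^2}-\xi$ to $E$. The $\varepsilon$ integrals are elementary and give
$$q(\xi)=\zeta(\tfrac72)+\frac4{\sqrt\pi}\int_0^\infty E\,L(E)\big[E^{1/2}-\varepsilon_\xi^{1/2}\big]dE, \tag{21}$$
$$\nu(\xi)=\zeta(\tfrac52)+\frac8{9\sqrt\pi}\int_0^\infty E\,[-\varphi'(E)]\big[E^{3/2}-\varepsilon_\xi^{3/2}\big]dE. \tag{22}$$

For $\xi\to\infty$ we have $\varepsilon_\xi\to0$. Using
$$\int_0^\infty E^{3/2}L\,dE=\Gamma(\tfrac52)\zeta(\tfrac72),\qquad \int_0^\infty E^{5/2}(-\varphi')\,dE=\Gamma(\tfrac72)\zeta(\tfrac52),$$
we find
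$$q(\infty)=4\zeta(\tfrac72),\qquad \nu(\infty)=\tfrac83\zeta(\tfrac52). \tag{23}$$
The first value is equivalent to the $T^{7/2}$ energy law of Ref. [11].

Since $\bar P_{\rm th}\propto T^{7/2}$ in this limit,
$$S=14\zeta(\tfrac72)\,T\lambda_d^{-3},\qquad \frac{dS}{dT}=35\zeta(\tfrac72)\,\lambda_d^{-3},\qquad N=\tfrac83\zeta(\tfrac52)\,T\lambda_d^{-3}. \tag{24}$$
Hence $Mu_2^2=\tfrac{21}{10}\,T\,\zeta(7/2)/\zeta(5/2)$. With $M=2m$ this is the leading term of Eq. (8).

**Logarithmic correction.** The first-order corrections to Eq. (19) equal $a_d/\lambda_d$ times functions of $\xi$. Near $\xi=0$ these functions are at most of order $|\xi|^{-1/2}$, which arises from the mean-field shift of the square-root singularity of the density. They are therefore integrable there, and a logarithm can come only from $\xi\gg1$, where Eq. (16) holds.

With $g=4\pi a_d/M$, the Lee-Huang-Yang equation of state gives [17]
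$$\mu_d=gn\Big[1+\tfrac{32}3\sqrt{na_d^3/\pi}\Big],\qquad Mc^2=gn\Big[1+16\sqrt{na_d^3/\pi}\Big].$$
Eliminating $n$, we obtain
$$c^{-3}=(M/\mu_d)^{3/2}\Big[1-\frac4\pi a_d\sqrt{M\mu_d}+\dots\Big].$$
The thermal pressure thus changes by $-(2\pi/45)\,a_dM^2T^4/\mu_d$. Integrating from $\mu_d\sim T$ to $\mu_d\sim1/Ma_d^2$ gives
$$\delta\bar P_{\rm th}=T^2\lambda_d^{-3}\,\delta q,\qquad \delta q=-\frac{16\pi^3}{45}\frac{a_d}{\lambda_d}\ln\frac{\lambda_d}{a_d}+O\Big(\frac{a_d}{\lambda_d}\Big).$$
The strongly interacting range contributes only to the last term. The correction to $n_n$ decays as $\mu_d^{-2}$ and produces no logarithm.

Up to its logarithm, $\delta\bar P_{\rm th}$ scales as $T^4$. It therefore adds $4\delta q$ and $12\delta q$ to the coefficients $14\zeta(7/2)$ and $35\zeta(7/2)$ in Eq. (24). Consequently
$$\delta\ln F=\Big(\frac{8}{14}-\frac{12}{35}\Big)\frac{\delta q}{\zeta(7/2)}=\frac8{35}\,\frac{\delta q}{\zeta(7/2)},$$
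which completes Eq. (8).

**Arbitrary $\xi$.** For $a_d/\lambda_d\to0$ at fixed $\xi>0$, the condensate dominates the density, with $n=\mu_d/g$ and $\bar n=\mu_d^2/2g$. Thus $w_a=\mu_d/2$ and $f=O(a_d/\lambda_d)$. Differentiating Eq. (20) with respect to $T$ at fixed $\mu_d$ gives $w_b=TB(\xi)$.

Since $w_c$ is of order $T$ and $f\to0$, the roots of Eq. (2) tend to $w_a$ and $w_b$. This proves Eq. (13).

### Supplementary Note 4: BCS side

Let $k$ be the local Fermi wavenumber. The local critical temperature is [19]
$$T_C(k)=\frac{e^\gamma}\pi\Big(\frac2e\Big)^{7/3}\frac{k^2}{2m}\,e^{-\pi/2k|a|}\,[1+o(1)]. \tag{25}$$
The gas is normal for $k<k_*$, where $T_C(k_*)=T$. Writing $\eta=\pi/2k_*|a|$ turns this condition into Eq. (10). The $o(1)$ term in Eq. (25) shifts $\eta$ by $o(1)$.

As $T\to0$ we have $\eta\to\infty$, so the normal shell and its boundary are weakly coupled. The nondegenerate outskirts and the phonons in the core contribute powers of $mT/k_*^2\sim e^{-\eta}$ in relative terms, and we drop them.

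**Normal shell.** To first order in $ka$ the effective mass equals $m$, and $\mu=k^2/2m+2ak^3/3\pi m$ [18]. Hence
$$s=\frac{mkT}3,\qquad n_n=\frac{k^3}{3\pi^2},\qquad d\mu=\frac km\Big(1-\frac k{k_*\eta}\Big)dk.$$
Integrating up to $k_*$, the shell contributes $(Tk_*^3/9)(1-3/4\eta)$ to $S$. It contributes $(k_*^5/15\pi^2m)(1-5/6\eta)$ to $N$.

**Boundary layer.** For $k>k_*$ let $G=\ln[T_C(k)/T]$. The entropy and the normal density equal their normal-state values times the BCS functions $\varsigma(G)$ and $Y(G)$. Both functions decay faster than exponentially in $G$.

Equation (25) gives $dG/d\ln k=\eta+2$ at $k_*$. To leading order we may therefore set $k=k_*$ and $d\mu=k_*^2\,dG/m\eta$ in the layer. With $I_s=\int_0^\infty\varsigma\,dG$ and $I_n=\int_0^\infty Y\,dG$, the totals are
$$S=\frac{Tk_*^3}9\Big[1+\frac{3I_s-\frac34}\eta+\dots\Big],\qquad N=\frac{k_*^5}{15\pi^2m}\Big[1+\frac{5I_n-\frac56}\eta+\dots\Big].$$
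Since $d\ln k_*/d\ln T\simeq1/\eta$, we have $\alpha=1+3/\eta+\dots$. Then $mu_2^2=TS/\alpha N$ gives
$$u_2^2=\frac{5\pi^2T^2}{3k_*^2}\Big[1+\frac{2b}\eta+\dots\Big],\qquad 2b=3I_s-5I_n-\frac{35}{12}. \tag{26}$$
With $\pi/k_*=2|a|\eta$ this is Eq. (9). It remains to evaluate the two integrals.

**The integral $I_n$.** Let $z=\Delta/T$, where $\Delta$ is the gap, and let $\omega_j=(2j+1)\pi$ for $j\ge0$. The BCS gap equation and superfluid fraction read
$$G=2\pi\sum_j\Big[\frac1{\omega_j}-\frac1{\sqrt{\omega_j^2+z^2}}\Big],\qquad 1-Y=2\pi\sum_j\frac{z^2}{(\omega_j^2+z^2)^{3/2}}=zG'(z).$$
We use the elementary integral
$$\int_0^\infty\frac{z^3\,dz}{[(p^2+z^2)(\omega^2+z^2)]^{3/2}}=\frac1{(p+\omega)^2}.$$
It gives
$$R(p)\equiv\int_0^\infty\frac{zY\,dz}{(p^2+z^2)^{3/2}}=\frac1p-\frac1{2\pi}\psi'\Big(\frac p{2\pi}+\frac12\Big), \tag{27}$$
where $\psi$ is the digamma function. Therefore
$$I_n=\int_0^\infty YG'\,dz=2\pi\sum_jR(\omega_j)=\sum_j\Big[\frac1{j+\frac12}-\psi'(j+1)\Big].$$
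The first $J$ terms of the two series sum to $\ln J+\gamma+2\ln2+o(1)$ and $\ln J+\gamma+1+o(1)$, respectively. Hence
$$I_n=2\ln2-1. \tag{28}$$

**The integral $I_s$.** Let $E=\sqrt{\varepsilon^2+z^2}$ and let $\varphi_F$ be the Fermi function. The entropy of one mode has derivative $E\varphi_F'(E)$ with respect to $E$, and $Y=-2\int_0^\infty\varphi_F'(E)\,d\varepsilon$. It follows that
$$\frac{d\varsigma}{dz}=-\frac3{\pi^2}\,zY,\qquad \int_0^\infty zY\,dz=\frac{\pi^2}3.$$
We integrate $I_s$ by parts and use $(p^2+z^2)^{-1/2}=\int_p^\infty p'(p'^2+z^2)^{-3/2}dp'$. This gives
$$I_s=\frac3{\pi^2}\int_0^\infty zYG\,dz=\frac6\pi\sum_j\Big[\frac{\pi^2}{3\omega_j}-\int_{\omega_j}^\infty pR(p)\,dp\Big].$$

Let $h(v)=v/[2\sinh(v/2)]$, so that $\psi'(t+\frac12)=\int_0^\infty e^{-tv}h\,dv$. Equation (27) then yields
$$\int_{2\pi t}^\infty pR\,dp=-2\pi\int_0^\infty e^{-tv}\,\frac{h'(v)}v\,dv.$$
Summing over $t=j+\frac12$ with $\sum_je^{-(j+1/2)v}=h/v$, we obtain
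$$I_s=\int_0^\infty\frac hv\Big(1+\frac{12h'}v\Big)dv.$$

We insert a factor $v^\theta$ and treat the two terms separately. The first equals
$$\Gamma(1+\theta)\,\zeta(1+\theta,\tfrac12)=\Gamma(1+\theta)\Big[\frac1\theta+\gamma+2\ln2+O(\theta)\Big].$$
For the second we integrate by parts at $\theta>2$, use $h^2/v^2=\sum_{j\ge1}je^{-jv}$, and continue analytically to $\theta>0$. It equals
$$6(2-\theta)\,\Gamma(\theta)\,\zeta(\theta-1)=\Gamma(1+\theta)\Big[-\frac1\theta+\frac12+12\zeta'(-1)+O(\theta)\Big].$$
The poles cancel, and $\theta\to0$ gives
$$I_s=\gamma+2\ln2+\tfrac12+12\zeta'(-1)=0.4785. \tag{29}$$
Inserting Eqs. (28) and (29) into Eq. (26) gives Eq. (11).

**Arbitrary $T/T_C$.** Let $\eta_0=\pi/2k_F|a|\to\infty$ at fixed $T/T_C$ on the axis. Almost the whole cross section is then normal, so to leading order
$$\bar s=T\sigma=\frac{Tk_F^3}9,\qquad \bar n_n=\bar n=\frac{k_F^5}{15\pi^2m},\qquad w_b=\frac{5\pi^2mT^2}{3k_F^2}.$$
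The superfluid occupies the layer $0<G<\ln(T_C/T)$, in which $d\mu=k_F^2\,dG/m\eta_0$. Hence $1-f=5\Phi/\eta_0$.

The ratios $w_b/w_a$ and $w_b/w_c$ are $O(T^2/E_F^2)$, so Eq. (2) reduces to $w_2=(1-f)w_b$. This is Eq. (14).
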